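\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,times}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Strongly-Optimal and Randomized Algorithms for\\ Non-Clairvoyant Scheduling with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm with predictions is \emph{strongly-optimal} if its consistency and robustness are Pareto optimal both in the worst case and for each individual prediction. Li, Christianson, and Li introduced this notion, established it for non-clairvoyant scheduling of two jobs, and left the case of $n$ jobs open. We give a strongly-optimal deterministic algorithm for every $n$ and every feasible robustness target, and we find the optimal deterministic tradeoff for each fixed $n$ in closed form. We then turn to randomized algorithms, for which the best known robustness at consistency $1+\eps$ was of order $\eps^{-1/2}$. We prove that the optimal robustness is $(1+o(1))\,(3/(40\eps))^{1/3}$ as $\eps\to0$, with matching upper and lower bounds. The exponent $1/3$ can be attained from a predicted order alone. Finally, we give a randomized algorithm that has the best possible robustness $2$ and consistency $3/2$, and whose consistency tends to $1$ when there are many jobs of comparable size.
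\end{abstract}

\section{Introduction}

A non-clairvoyant scheduler learns the size of a job only when the job finishes. For total completion time on one machine, Round-Robin is $2$-competitive, and no smaller constant is possible even with randomization~\cite{MPT}. Predicted sizes can remove this factor of two, which made the problem one of the first examples in the study of \emph{algorithms with predictions}~\cite{KPS}. Such algorithms are judged by their \emph{consistency}, the competitive ratio when the prediction is right, and their \emph{robustness}, the competitive ratio when it is arbitrary.

Both quantities are worst cases over predictions. Li, Christianson, and Li~\cite{LCL25} proposed the finer goal of \emph{strong optimality}, which also asks for Pareto optimality under every single prediction. They achieved it for ski rental, one-max search, and scheduling with two jobs, and asked for a strongly-optimal scheduler for $n$ jobs. Since then, Benomar and Perchet~\cite{BP} have found the optimal deterministic tradeoff in the worst case over $n$, and the tradeoff for fixed $n$ has been located within a factor $3/2$~\cite{LCL26}. Neither result is prediction-specific, and the randomized tradeoff is left open in~\cite{BP}. This leads to the question we study:

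\begin{center}
\textit{What is the best tradeoff for scheduling $n$ jobs under a given prediction,\\ and how far can randomization improve it?}
\end{center}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\caption{Comparison with earlier results. The last three rows are worst cases over $n$.}
\label{tab:results}
\begin{tabular}{l|l|l}
\toprule
\textbf{Setting} & \textbf{Previous best} & \textbf{This work}\\
\hline
Deterministic, strong optimality & $n=2$ \cite{LCL25} & every $n$ (Thm.~\ref{thm:strong})\\
Deterministic tradeoff, fixed $n$ & within a factor $3/2$ \cite{LCL26} & exact (Thm.~\ref{thm:formula})\\
Randomized, robustness at $1+\eps$ & $\le(3\eps)^{-1/2}+O(1)$ \cite{BP} & $\sim(3/(40\eps))^{1/3}$ (Thm.~\ref{thm:rand})\\
The same, predicted order only & $\le\eps^{-1/2}+O(1)$ \cite{BP} & $\Theta(\eps^{-1/3})$ (Thms.~\ref{thm:lower}, \ref{thm:order})\\
Consistency at robustness $2$ & $2$ (Round-Robin) & $\le 3/2$ (Thm.~\ref{thm:order})\\
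\bottomrule
\end{tabular}
\end{table}

\subsection{Contributions}

Table~\ref{tab:results} summarizes our results.

\textbf{Strong Optimality for $n$ Jobs.} For every $n$ and every robustness target $R\in[2n/(n+1),n]$, we give a strongly-optimal deterministic algorithm that solves one linear program of polynomial size (Theorem~\ref{thm:strong}). This answers the question of~\cite{LCL25}. We also show that equal predicted sizes are the worst prediction, which gives the exact tradeoff for each $n$ (Theorem~\ref{thm:formula}) and closes the gap left in~\cite{LCL26}.

\textbf{The Randomized Tradeoff.} The best consistency of an $R$-robust randomized algorithm is $1+\Theta(R^{-3})$ over the whole range $R\ge2$, and it is $1+(\frac{3}{40}+o(1))R^{-3}$ as $R\to\infty$ (Theorem~\ref{thm:rand}). The deterministic optimum is $1+(1+o(1))R^{-2}$, so randomization changes the exponent. The same exponent holds with only a predicted order (Theorem~\ref{thm:order}). In that model it was open whether randomization helps at all~\cite{BP}. At robustness exactly $2$, where deterministic algorithms cannot have consistency below $2$, we obtain consistency $3/2$. We do not determine the exact randomized tradeoff at a fixed value of $R$.

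\textbf{Techniques.} The deterministic results rest on a sorting network that acts on whole schedules. It puts the completions in predicted order without harming either metric, after which the problem is convex jointly in the schedule and the prediction. The randomized algorithms test the prediction by briefly running random waiting jobs. Their robustness reduces to an inequality in $L^2$, and the constant $3/40$ comes from choosing the position and depth of the test jointly.

\subsection{Related Work}

\textbf{Scheduling with Predictions.} Kumar, Purohit, and Svitkina~\cite{KPS} obtained consistency $1+\eps$ with robustness $O(1/\eps)$, and Lindermayr and Megow~\cite{LM} introduced predicted orders. Wei and Zhang~\cite{WZ} proved the first lower bound and solved the case $n=2$. Benomar and Perchet~\cite{BP} showed that for $R>2$ the optimal deterministic consistency, in the worst case over $n$, is
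\begin{equation}\label{eq:cR}
c(R)=R\Bigl(1-\bigl(1-\tfrac{R+2}{R^2}\bigr)^{R/(R+2)}\Bigr).
\end{equation}
The lower bound in~\eqref{eq:cR} was found independently in~\cite{LCL26}, together with an implicit lower bound for each $n$.

We use three ideas from these works. The necessary condition in Lemma~\ref{lem:freeze} is from~\cite{BP} and extends an argument of~\cite{WZ}. Charging cost to levels of elapsed time also follows~\cite{BP}. The recursion that bounds the cost of equal jobs from below is the multi-stage argument of~\cite{BP,LCL26}. What we add for fixed $n$ is its closed form and a matching algorithm for all predictions.

\textbf{Randomized Scheduling.} The randomized algorithm of~\cite{BP} runs Round-Robin up to a random level and then follows the prediction. Sampling jobs to assess predictions appears in the work of Im, Kumar, Montazer Qaem, and Purohit~\cite{IKQP} and of Benomar, Cosson, Lindermayr, and Schl\"oter~\cite{BCLS}. The latter obtain consistency $1+o(1)$ and robustness $2+o(1)$ on instances whose largest job has size $o(n^{-5/3}\opt)$. Theorem~\ref{thm:order} gives robustness $2$ on all instances, and consistency $1+o(1)$ already when the largest size is $o(\opt/(n\log n))$.

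\section{Problem Formulation}\label{sec:model}

There are $n$ jobs with unknown sizes $x_1,\dots,x_n>0$, all available at time $0$. The algorithm receives predicted sizes, indexed so that $0<y_1\le\dots\le y_n$, and divides a machine of unit speed among the jobs. Let $e_j(t)$ be the processing that job $j$ has received by time $t$. The job completes at the time $C_j$ when $e_j$ reaches $x_j$, and the cost is $\alg(x,y)=\sum_jC_j$. For a randomized algorithm we take the expected cost, with $x$ and $y$ fixed in advance. Running the shortest job first is optimal offline, and its cost is $\opt(x)=\Phi(x)$, where
\[
\Phi(e)\coloneqq\sum_je_j+\sum_{i<j}\min\{e_i,e_j\}.
\]
The function $\Phi$ is symmetric, nondecreasing, concave, and positively homogeneous.

\subsection{Weak and Strong Optimality}

\begin{definition}[\cite{LCL25}]
The \textbf{prediction-specific consistency} and \textbf{robustness} under $y$ are
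\[
\beta_y\coloneqq\frac{\alg(y,y)}{\opt(y)},\qquad\gamma_y\coloneqq\sup_x\frac{\alg(x,y)}{\opt(x)}.
\]
The consistency is $\beta\coloneqq\sup_y\beta_y$ and the robustness is $\gamma\coloneqq\sup_y\gamma_y$. An algorithm is \textbf{weakly-optimal} if no algorithm improves one of $\beta,\gamma$ without worsening the other. It is \textbf{strongly-optimal} if, in addition, the same holds for $(\beta_y,\gamma_y)$ for every $y$.
\end{definition}

In Section~\ref{sec:det}, $n$ is fixed and all algorithms are deterministic. In Sections~\ref{sec:rand} and~\ref{sec:order}, the suprema defining $\beta$ and $\gamma$ also range over $n$.

\subsection{Accumulated Cost and Levels}

Let $F(t)\coloneqq\sum_j\min\{C_j,t\}$ be the cost accumulated by time $t$. It grows at a rate equal to the number of unfinished jobs. We say that job $j$ \emph{passes level $h$} when $e_j$ crosses $h$, and we then charge level $h$ the number of unfinished jobs. The cost of a schedule without idle time is the integral of these charges over $h>0$. With $M(h)\coloneqq|\{j:x_j\ge h\}|$ and $\|\cdot\|$ the norm of $L^2(0,\infty)$,
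\begin{equation}\label{eq:opt}
\opt(x)=\int_0^\infty\frac{M(h)(M(h)+1)}2\,dh=\frac12\int M+\frac12\|M\|^2 .
\end{equation}

All our algorithms fall back on \emph{Shortest Elapsed Time First} (SETF), which shares the machine equally among the unfinished jobs with least $e_j$. A \emph{mismatch} occurs when a job $j$ completes with $e_j<y_j$, or reaches $e_j=y_j$ without completing. The following two lemmas are proved in Appendix~\ref{app:model}.

\begin{lemma}\label{lem:setf}
Suppose a schedule follows SETF from time $\tau$ on. Then
\[
F(\infty)-F(\tau)\le\tfrac{2n}{n+1}\bigl(\Phi(x)-\Phi(e(\tau))\bigr).
\]
Moreover, when a job passes level $h$ after time $\tau$, every unfinished job has size at least $h$. Hence level $h$ is charged at most $M(h)^2$ after time $\tau$.
\end{lemma}

\begin{lemma}[\cite{BP,WZ}]\label{lem:freeze}
If a deterministic algorithm has $\gamma_y\le R$, then its run on $x=y$ satisfies $F(t)\le R\,\Phi(e(t))$ for all $t$.
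\end{lemma}

\section{Deterministic Scheduling}\label{sec:det}

The relevant targets are $R\in[2n/(n+1),n]$. No smaller robustness is possible~\cite{MPT}, and robustness $n$ is compatible with consistency $1$. The proofs for this section are in Appendix~\ref{app:det}.

\subsection{The Algorithm of Benomar and Perchet is Not Strongly-Optimal}

The algorithm $\mathrm{MRC}_R$ of~\cite{BP} runs the first unfinished job as fast as the inequality $F\le R\Phi$ allows, and divides the remaining capacity equally among the other jobs. It attains~\eqref{eq:cR}, but equal division is wasteful under some predictions.

\begin{theorem}\label{thm:mrc}
$\mathrm{MRC}_2$ is not strongly-optimal. It is dominated under $y=(1,2,2,2)$.
\end{theorem}

\subsection{A Strongly-Optimal Algorithm for $n$ Jobs}

A \emph{plan} for $y$ is a sequence of vectors $0=e^0\le e^1\le\dots\le e^n=y$ with $e^k_j=y_j$ for all $j\le k$. The vector $e^k$ is the intended state when job $k$ completes. Put
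\[
t_k\coloneqq\sum_je^k_j,\qquad F_k\coloneqq\sum_{l<k}t_l+(n-k+1)\,t_k ,
\]
and consider the problem
\begin{equation}\label{eq:lp}
V_y(R)\coloneqq\min_{\text{plans}}\ \sum_{k=1}^nt_k\qquad\text{s.t.}\qquad F_k\le R\,\Phi(e^k)\quad\text{for }k=1,\dots,n.
\end{equation}
With one auxiliary variable for each minimum in $\Phi(e^k)$, this is a linear program with $O(n^3)$ variables and constraints.

\begin{algorithm}[ht]
\caption{\textsc{PSS: Prediction-Specific Scheduling}}\label{alg:pss}
\begin{algorithmic}[1]
\State \textbf{Input:} $R\in[2n/(n+1),n]$ and a prediction $y$;
\State Compute an optimal plan $e^1,\dots,e^n$ of~\eqref{eq:lp};
\State \textbf{For} $k=1,\dots,n$, move from $e^{k-1}$ to $e^k$ along a straight line at full speed;
\State At the first mismatch, switch to SETF for good.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:strong}
For every $n\ge2$ and $R\in[2n/(n+1),n]$, PSS is strongly-optimal. Under every prediction $y$, it has $\gamma_y=R$ and $\beta_y=V_y(R)/\opt(y)$.
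\end{theorem}

The bi-level method of~\cite{LCL25} minimizes consistency and then robustness. Here the second step is unnecessary, because $V_y$ turns out to be strictly decreasing in $R$.

\subsection{The Optimal Tradeoff for Each $n$}

On the cone of sorted predictions, $V_y(R)$ is sublinear in $y$ and $\opt(y)$ is linear. The worst prediction can therefore be sought among the extreme rays, where~\eqref{eq:lp} can be solved by hand.

\begin{theorem}\label{thm:formula}
Let $n\ge2$, $R\in[2n/(n+1),n]$, and $K=\lfloor(n+1)/(R+1)\rfloor$. The least consistency of an $R$-robust deterministic algorithm for $n$ jobs is
\begin{equation}\label{eq:formula}
\beta_n^*(R)=R-\Bigl(R-1+\frac{(R+1)K}{n+1}\Bigr)\prod_{l=1}^K\Bigl(1-\frac{R}{(R-2)(n+1)+(R+2)l}\Bigr).
\end{equation}
It is attained by PSS, and $y=(1,\dots,1)$ is a worst prediction.
\end{theorem}

For $n=2$, \eqref{eq:formula} reads $(5R-4)/(6(R-1))$, which is the tradeoff of~\cite{WZ}. As $n\to\infty$, it tends to~\eqref{eq:cR} for $R>2$ and to $2$ for $R=2$.

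\section{Randomized Scheduling}\label{sec:rand}

Let $\eps^*(R)$ be the infimum of $\beta-1$ over all randomized algorithms with $\gamma\le R$.

\begin{theorem}\label{thm:rand}
We have $\eps^*(R)=\Theta(R^{-3})$ on $[2,\infty)$, and
\[
\eps^*(R)=\frac{3}{40R^3}\Bigl(1+O\bigl(R^{-1/3}\log R\bigr)\Bigr)\qquad\text{as }R\to\infty .
\]
\end{theorem}

This follows from the two bounds below. All three theorems are proved in Appendix~\ref{app:rand}.

\subsection{A Lower Bound}

The hard prediction has about $2R$ jobs with nearly equal but distinct sizes. The adversary keeps the first job at its predicted size and gives the others small random sizes. Their distribution makes the chance of exposing a job proportional to the delay caused by running it early.

\begin{theorem}\label{thm:lower}
Let $n>R\ge1$, and put
\[
\mathcal H=\sum_{l=1}^{n-1}\frac1l,\qquad W=\frac{5(n-1)+7\mathcal H}{12},\qquad b=\frac{n-R}{2RW},\qquad y_j=1+b\sum_{l=1}^{j-1}\frac1l .
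\]
Every randomized algorithm with $\gamma_y\le R$ has
\[
\beta_y\ge1+\frac{(n-R)^2}{2n^2(n+1)\,RW\,(1+b\mathcal H)} .
\]
\end{theorem}

\subsection{An Asymptotically Optimal Algorithm}

Our algorithm runs the jobs one at a time in predicted order, and we call the job whose turn it is the \emph{head}. Before certain heads it makes a \emph{probe}, that is, it runs one random unfinished job for a short time. Following the prediction can be very costly only if most waiting jobs are much smaller than predicted, and a probe is likely to detect this.

Fix a parameter $\rho\ge64$, and put $L=\rho^{2/3}$, $\eta=L^{-1/2}$, and $N(h)=|\{j:y_j\ge h\}|$.

\textbf{Where to Probe.} Call a level $h>0$ \emph{critical} if
\[
N(h)>\rho\qquad\text{and}\qquad N(h/L)\le(1+\eta)N(h).
\]
The critical levels form a finite union of intervals of the form $(a,a']$. We cover them by bands, starting from the top. For $w=1,2,\dots$, let $H_w$ be the largest critical level not yet covered, and put
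\[
i_w=\min\{i:y_i\ge H_w/L\},\qquad B_w=(y_{i_w-1},H_w],\qquad n_w=n-i_w+1,
\]
where $y_0=0$. The indices $i_w$ strictly decrease, so the process ends. The bands $B_w$ are disjoint, and
\begin{equation}\label{eq:bands}
H_{w+1}<H_w/L,\qquad \rho<N(H_w)\le N(h)\le n_w\le(1+\eta)N(H_w)\quad\text{for }h\in B_w .
\end{equation}

\textbf{How to Probe.} Let $f(z)=1-z/2$ on $[0,1]$, $f(z)=1/(2z)$ on $[1,L]$, and $f(z)=0$ for $z>L$. Let $\mathcal D$ be the distribution with density $f(z)/\kappa$ on $\{(u,z):0<u\le1,\ 0<z\le L,\ uz\le1\}$. The normalizing constant is $\kappa=\frac54-\frac1{2L}$. The coordinate $u$ selects the position of the probed job and $z$ selects the depth. Thus jobs near the front, which delay few others, may be probed more deeply. Finally, put
\[
q_w=1-\frac{\rho}{2n_w}\in\bigl(\tfrac12,1\bigr),\qquad\sigma_w=\frac{5\,q_w^2H_w}{6\,\kappa^2\rho^2}.
\]

\begin{algorithm}[ht]
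\caption{\textsc{RP: Randomized Probing}}\label{alg:rp}
\begin{algorithmic}[1]
\State \textbf{Input:} $\rho\ge64$ and a prediction $y$;
\For{$i=1,\dots,n$}
\If{$i=i_w$ for some $w$}, with probability $q_w$:
\State Draw $(u,z)\sim\mathcal D$, set $J=i-1+\lceil un_w\rceil$, and run job $J$ until $e_J\ge\sigma_wz$;
\EndIf
\State Run job $i$ until it completes;
\EndFor
\State At the first mismatch, switch to SETF for good.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
RP has consistency at most $1+\frac3{40}\rho^{-3}\bigl(1+O(\rho^{-1/3})\bigr)$ and robustness at most $\rho+O(\rho^{2/3}\log\rho)$. The implied constants are absolute.
\end{theorem}

\section{Randomized Scheduling with a Predicted Order}\label{sec:order}

We now suppose that the algorithm receives only an order of the jobs~\cite{LM}, which is correct if $x_1\le\dots\le x_n$. Consistency is measured over all instances on which the order is correct. Such an algorithm can also be run on predicted sizes, so Theorem~\ref{thm:lower} applies to it.

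The algorithm below keeps a random set of probes at a fraction $\xi$ of the head's elapsed time. A \emph{contradiction} occurs when, for some $l<j$, job $j$ has completed and job $l$ is known to be larger. This means that $l$ has completed with $x_l>x_j$, or that $l$ is unfinished with $e_l\ge x_j$.

\begin{algorithm}[ht]
\caption{\textsc{OP: Order-Based Probing}}\label{alg:op}
\begin{algorithmic}[1]
\State \textbf{Input:} $\xi\in(0,1]$ and a nondecreasing integer function $s$ with $0\le s(N)\le N-1$;
\State Draw a uniformly random ranking of the jobs;
\For{stage $i=1,\dots,n$}
\State Let $P_i$ be the $s(n-i+1)$ highest-ranked jobs among $i+1,\dots,n$, finished or not;
\State Give job $i$ the key $e_i$, and give each unfinished $j\in P_i$ the key $e_j/\xi$;
\State While job $i$ is unfinished, run the jobs with least key, keeping tied keys equal;
\EndFor
\State At the first contradiction, switch to SETF for good.
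\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:order}
\textup{(a)} With $\xi=1$ and $s(N)=\min\{\lceil N/4\rceil,\lceil6\ln N\rceil\}$, OP is $2$-robust. If the order is correct, its cost is at most
\[
\opt(x)+\min\Bigl\{\tfrac12\opt(x),\ \lceil6\ln n\rceil\textstyle\sum_jx_j\Bigr\}.
\]
\textup{(b)} For $\rho\ge1$, with $\xi=\rho^{-2}$ and $s(N)=\one[N>\rho]$, OP is $(2+2\rho)$-robust and $(1+2\rho^{-3})$-consistent.
\end{theorem}

The proof is in Appendix~\ref{app:order}. Together, the two parts give consistency $1+\min\{1/2,\,16/(R-2)^3\}$ at every robustness $R\ge2$.

Part (a) also has a prediction-specific consequence. Since $\opt(y)\ge y_1n^2/2$, it gives $\beta_y\le1+2\lceil6\ln n\rceil\,y_n/(ny_1)$. On the other hand, every randomized algorithm has $\gamma_y\ge2-4/(n+3)$~\cite{MPT}. So when $y_n/y_1=o(n/\log n)$, OP is asymptotically optimal in both metrics at once.

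\section{Concluding Remarks}

We have determined the deterministic tradeoff for non-clairvoyant scheduling for every number of jobs and every prediction. For randomized algorithms, we have determined the tradeoff up to a constant factor for all $R\ge2$, and with the sharp constant as $R\to\infty$.

\textbf{Future Directions.} The exact value of $\eps^*(R)$ at a fixed $R$ remains open, even for $R=2$. So does an explicit strongly-optimal randomized algorithm for finite $n$. Our lower bound uses only about $2R$ jobs, so an exact answer may depend on optimal randomized play with few jobs after an error is detected. We also do not know the sharp constant for predicted orders. Finally, PSS and RP abandon the prediction at the first mismatch, and error-tolerant versions in the sense of~\cite{LCL25,LCL26} would be of interest.

\appendix

\section{Proofs for Section~\ref{sec:model}}\label{app:model}

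\begin{proof}[Proof of Lemma~\ref{lem:setf}]
Suppose $U$ jobs are unfinished and $r$ of them have the least elapsed time. Then $F$ grows at rate $U$, and $\Phi(e)$ grows at rate at least $1+\frac{r-1}2+(U-r)\ge\frac{U+1}2$. The first claim follows from $2U/(U+1)\le2n/(n+1)$. When SETF runs a job at level $h$, every unfinished job has elapsed time at least $h$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:freeze}]
Keep the sizes of the jobs completed by time $t$, and give every other job $j$ the size $e_j(t)+\delta$. The run is unchanged up to time $t$, so its cost is at least $F(t)$. The optimum tends to $\Phi(e(t))$ as $\delta\downarrow0$.
\end{proof}

\section{Proofs for Section~\ref{sec:det}}\label{app:det}

Call a plan \emph{$R$-feasible} if it satisfies the constraints of~\eqref{eq:lp}. The \emph{cost} of a plan is $\sum_kt_k$.

\subsection{Proofs of Useful Lemmas}

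\begin{lemma}\label{lem:plan}
Let $R\ge2n/(n+1)$. Following an $R$-feasible plan as in Algorithm~\ref{alg:pss} gives $\gamma_y\le R$ and $\alg(y,y)\le\sum_kt_k$.
\end{lemma}

\begin{proof}
Until the first mismatch, at most $n-k+1$ jobs are unfinished during the $k$-th segment. With $F_0=t_0=0$, we have $F_k-F_{k-1}=(n-k+1)(t_k-t_{k-1})$. So $F(t)$ is at most the linear interpolation of the values $F_k$, and concavity of $\Phi$ gives $F(t)\le R\Phi(e(t))$ up to the first mismatch. Lemma~\ref{lem:setf} then gives $F(\infty)\le R\Phi(x)$. If $x=y$, the cost is at most $F_n=\sum_kt_k$.
\end{proof}

\begin{lemma}\label{lem:sort}
If a deterministic algorithm has $\gamma_y\le R$, then there is an $R$-feasible plan of cost at most $\alg(y,y)$.
\end{lemma}

\begin{proof}
Let $e(t)$ be the run on $x=y$. For $i<j$, the \emph{comparator} $(i,j)$ replaces the coordinates $e_i,e_j$, at all times, by
\[
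e_i'=\min\{y_i,\max\{e_i,e_j\}\},\qquad e_j'=e_i+e_j-e_i'=\max\{\min\{e_i,e_j\},\,e_i+e_j-y_i\}.
\]
Both are continuous and nondecreasing in $t$. They satisfy $e_i\le e_i'\le y_i$ and $0\le e_j'\le e_j$, and their sum is unchanged. So the result is again a schedule for $y$. It has three further properties.
\begin{enumerate}
\item The pair $(e_i',e_j')$ is a convex combination of $(e_i,e_j)$ and $(e_j,e_i)$. By symmetry and concavity, $\Phi$ does not decrease.
\item If one of the two jobs was finished, then $e_i'=y_i$, since $y_i\le y_j$. If both were finished, both still are. So the number of unfinished jobs does not increase.
\item We have $e_i'\ge\min\{y_i,e_j'\}$.
\end{enumerate}
Apply the comparators in the order $(1,2),\dots,(1,n),(2,3),\dots,(n-1,n)$. After the comparators $(i,\cdot)$ we have $e_i\ge\min\{y_i,\max_{j>i}e_j\}$. Later comparators leave $e_i$ unchanged and do not increase $\max_{j>i}e_j$. The final schedule $\tilde e$ therefore has completion times $\tilde C_1\le\dots\le\tilde C_n$.

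Let $\tilde F$ be its accumulated cost, and put $e^k=\tilde e(\tilde C_k)$. This is a plan with $t_k\le\tilde C_k$. By the first two properties and Lemma~\ref{lem:freeze},
\[
F_k\le\tilde F(\tilde C_k)\le F(\tilde C_k)\le R\Phi(e(\tilde C_k))\le R\Phi(e^k).
\]
Its cost is $F_n\le F(\infty)=\alg(y,y)$.
\end{proof}

Round-Robin is $2n/(n+1)$-competitive by Lemma~\ref{lem:setf}, so~\eqref{eq:lp} is feasible for every $R\ge2n/(n+1)$.

\begin{lemma}\label{lem:strict}
If $R'<R\le n$ and an $R'$-feasible plan exists, then $V_y(R')>\opt(y)$ and
\[
V_y(R)-\opt(y)\le\frac{n-R}{n-R'}\bigl(V_y(R')-\opt(y)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\bar e^k=(y_1,\dots,y_k,0,\dots,0)$. Every plan has $e^k\ge\bar e^k$, so $\bar e$ is the only plan of cost $\opt(y)$. It is $n$-feasible, because $F_k\le nt_k\le n\Phi(\bar e^k)$. It is not $R'$-feasible, because $F_1=n\Phi(\bar e^1)$. Hence $V_y(R')>\opt(y)$.

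Let $e$ be an optimal plan for $R'$, and put $\theta=(R-R')/(n-R')$, so that $(1-\theta)(R-R')=\theta(n-R)$. Since $\Phi(\bar e^k)\le\Phi(e^k)$, the plan $(1-\theta)e+\theta\bar e$ has
\[
F_k\le(1-\theta)R'\Phi(e^k)+\theta n\Phi(\bar e^k)\le R\bigl[(1-\theta)\Phi(e^k)+\theta\Phi(\bar e^k)\bigr].
\]
By concavity it is $R$-feasible. Its cost is $(1-\theta)V_y(R')+\theta\,\opt(y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mrc}}

Run $\mathrm{MRC}_2$ on $x=y=(1,2,2,2)$. It keeps $F=2\Phi$ until job $1$ completes. At that time the other jobs have a common elapsed time $a$ with $4(1+3a)=2(1+9a)$, so $a=1/3$. Job $2$ then runs alone. The slack $2\Phi-F$ rises to $2/3$ at $e_2=1$ and returns to $0$ at $e_2=5/3$, where it stays until job $2$ completes. Jobs $3$ and $4$ are then at $a'$ with $2+3(3+2a')=2(4+7a')$, so $a'=3/8$. They finish one after the other. The cost is $2+\frac{15}4+\frac{43}8+7=\frac{145}8$, and $\gamma_y\ge2$ by Lemma~\ref{lem:freeze}.

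Now take the plan
\[
e^1=(1,\tfrac13,\tfrac13,\tfrac13),\quad e^2=(1,2,\tfrac49,\tfrac13),\quad e^3=(1,2,2,\tfrac13),\quad e^4=y.
\]
It has $(F_k)=(8,\frac{40}3,\frac{148}9,\frac{163}9)$ and $(\Phi(e^k))=(4,\frac{20}3,\frac{31}3,16)$, so it is $2$-feasible. Its cost is $\frac{163}9<\frac{145}8$, and Lemma~\ref{lem:plan} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:strong}}

By Lemmas~\ref{lem:plan} and~\ref{lem:sort}, PSS has $\gamma_y\le R$ and $\beta_y=V_y(R)/\opt(y)$, and no algorithm with $\gamma_y\le R$ has a smaller $\beta_y$. By Lemmas~\ref{lem:sort} and~\ref{lem:strict}, an algorithm with $\gamma_y<R$ has a strictly larger $\beta_y$. Hence PSS has $\gamma_y=R$, and it is Pareto optimal under $y$.

Taking suprema over $y$, no $R$-robust algorithm has smaller consistency than PSS. If an algorithm has robustness $R'<R$ and consistency $\beta'$, then the same two lemmas give $\beta'>1$ and show that PSS has $\beta-1\le\frac{n-R}{n-R'}(\beta'-1)<\beta'-1$. So PSS is also weakly-optimal.\qed

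\subsection{Proof of Theorem~\ref{thm:formula}}

For real $\nu\in[2,n+1]$, put $K=\lfloor\nu/(R+1)\rfloor$, $D_l=(R-2)\nu+(R+2)l$, and
\[
Q(\nu)=\Bigl(R-1+\frac{(R+1)K}\nu\Bigr)\prod_{l=1}^K\Bigl(1-\frac R{D_l}\Bigr).
\]
By Theorem~\ref{thm:strong}, we must show that $\sup_yV_y(R)/\opt(y)=R-Q(n+1)$, with the supremum attained at $y=(1,\dots,1)$.

\medskip\noindent\textbf{Step 1: equal jobs.} We show that for $m\le n$ jobs of size $1$, the value of~\eqref{eq:lp} is $(R-Q(m+1))\,T$, where $T=m(m+1)/2$. If $m<R$, then $K=0$ and the plan $\bar e$ proves this. So let $m\ge R$, in which case $1\le K\le m-1$. For a plan, put
\[
r_k=m-t_k,\qquad S_k=RT-m^2+\sum_{l=1}^kr_l,\qquad g_k=\frac{R(m+k+1)}2-(m-k+1).
\]
The cost of the plan is $RT-S_m$. We have $S_0=m(g_0+1)\ge0$ and $g_k=g_{k-1}+1+R/2>0$ for $k\ge1$.

Let $d_{k+1}\le\dots\le d_m$ be the values $1-e^k_j$ for $j>k$, in sorted order. Then $\Phi(e^k)=T-\sum_{j>k}jd_j$ and $F_k=m^2-\sum_{l<k}r_l-(m-k+1)r_k$. So the $k$-th constraint reads
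\begin{equation}\label{eq:constraint}
\sum_{j>k}\bigl(Rj-(m-k+1)\bigr)d_j\le S_{k-1}.
\end{equation}
Chebyshev's sum inequality gives
\begin{equation}\label{eq:cheb}
\sum_{j>k}(j-k)d_j\ge\frac{m-k+1}2\sum_{j>k}d_j=\frac{m-k+1}2\,r_k .
\end{equation}
Together they imply $g_kr_k\le S_{k-1}$, and hence $S_k\le(1+1/g_k)S_{k-1}$.

Now take $k=K$. The coefficient in~\eqref{eq:constraint} equals $R(j-K)-\lambda$, where $\lambda=m+1-(R+1)K\ge0$. Use~\eqref{eq:cheb} to bound $\lambda\sum_jd_j$ from above. Since $R-\frac{2\lambda}{m-K+1}=\frac{2g_K}{m-K+1}$, we get
\[
\frac{2g_K}{m-K+1}\sum_{j>K}(j-K)d_j\le S_{K-1}.
\]
For $l\ge K$, at most $m-l$ jobs are unfinished in $e^l$, so $r_l\le\sum_{j>l}d_j$. Thus $\sum_{l\ge K}r_l\le\sum_{j>K}(j-K)d_j$, and
\begin{equation}\label{eq:Sm}
S_m\le S_0\prod_{l=1}^{K-1}\Bigl(1+\frac1{g_l}\Bigr)\cdot\Bigl(1+\frac{m-K+1}{2g_K}\Bigr)=T\,Q(m+1).
\end{equation}
The equality uses $2g_l=D_l$ and $(g_{l-1}+1)/g_l=1-R/D_l$.

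To attain~\eqref{eq:Sm}, set $e^k_j=1-\delta_k$ for all $j>k$, where $\delta_0=1$,
\[
\delta_k=\frac m{m-k}\prod_{l=1}^k\frac{g_{l-1}+1}{g_l}\quad(k\le K),\qquad\delta_k=\delta_K\quad(k>K).
\]
For $k\le K$, the ratio $\frac{(m-k+1)(g_{k-1}+1)}{(m-k)g_k}$ is at most $1$, because this inequality is equivalent to $(R+1)k\le m+1$. So the $\delta_k$ are nonnegative and nonincreasing, and we have a plan. By induction, $g_kr_k=S_{k-1}$ for $k\le K$, so the first $K$ constraints are tight. For $k>K$, the $k$-th segment raises $F$ by $(m-k+1)\delta_K$ and $\Phi$ by $k\delta_K$. Since $Rk>m-k+1$, the remaining constraints hold. Every inequality leading to~\eqref{eq:Sm} is an equality for this plan.

\medskip\noindent\textbf{Step 2: $Q$ is nonincreasing.} At $\nu=(R+1)K$ we have $D_K=KR^2$, and $R(1-R/D_K)=R-1+(K-1)/K$. So $Q$ is continuous. Between these points $K$ is constant. If $R\le2$, all factors of $Q$ are nonincreasing, and they are nonnegative because $R\ge2n/(n+1)$.

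If $R>2$, then
\[
(\ln Q)'=-\frac{(R+1)K}{\nu\,((R-1)\nu+(R+1)K)}+\sum_{l=1}^K\frac{R(R-2)}{D_l(D_l-R)} .
\]
We have $D_l(D_l-R)\ge(D_l+1)(D_{l-1}+1)$. Telescoping bounds the sum by
\[
\frac{R(R-2)K}{(D_0+1)(D_K+1)}\le\frac{R(R-2)K}{D_0(D_K+2)}=\frac{RK}{\nu(D_K+2)} .
\]
Finally, $(R+1)(D_K+2)-R((R-1)\nu+(R+1)K)=2((R+1)(K+1)-\nu)>0$. Hence $(\ln Q)'\le0$.

\medskip\noindent\textbf{Step 3: general predictions.} Let $y^{(m)}$ consist of $n-m$ zeros followed by $m$ ones. With $y_0=0$, we have $y=\sum_mc_my^{(m)}$, where $c_m=y_{n-m+1}-y_{n-m}\ge0$. Also $\opt(y)=\sum_mc_m\,m(m+1)/2$.

Pad the optimal plan for $m$ equal jobs with $n-m$ initial jobs of size zero and $n-m$ initial zero vectors. This gives an $R$-feasible plan for $y^{(m)}$ with the same cost. The sum of these plans with weights $c_m$ is a plan for $y$. It is $R$-feasible, because $F_k$ is linear and $\Phi$ is superadditive. By Steps 1 and 2, its cost is at most $(R-Q(n+1))\opt(y)$. By Step 1, this bound is tight for $y=(1,\dots,1)$.\qed

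\section{Proofs for Section~\ref{sec:rand}}\label{app:rand}

\subsection{Proof of Theorem~\ref{thm:lower}}

For $j\ge2$, put $b_j=b/(j-1)=y_j-y_{j-1}$. Let $X$ be the random instance in which $X_1=1$ and the $X_j$, $j\ge2$, are independent and uniform on $(0,b_j)$.

\textbf{The optimum.} For $2\le i<j$ we have $\E\min\{X_i,X_j\}=b_j/2-b_j^2/(6b_i)$. Summing over $i$ gives $\frac{5b}{12}\cdot\frac{j-2}{j-1}$. Therefore
\[
\E\,\opt(X)\le1+2\sum_{j\ge2}\E X_j+\frac{5b}{12}(n-1-\mathcal H)=1+bW .
\]

\textbf{The algorithm.} Fix the random bits and consider the run on $x=y$. Let $\Delta=\sum_jC_j-\opt(y)$, let $\tau\ge1$ be the first completion time, and let $z_j=e_j(\tau)$. Since $C_j\ge\sum_ie_i(C_j)$,
\[
\Delta\ge\sum_{i<j}\bigl(e_i(C_j)+e_j(C_i)-y_i\bigr).
\]
If $C_i\le C_j$, the summand is $e_j(C_i)\ge z_j$. Otherwise it is at least $y_j-y_i\ge b_j$. Hence
\[
\Delta\ge\sum_{j\ge2}(j-1)\min\{z_j,b_j\}=b\sum_{j\ge2}\Pr[X_j\le z_j].
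\]
If $X_j>z_j$ for all $j\ge2$, the run on $X$ agrees with the run on $y$ before time $\tau$. Its cost is then at least $n\tau\ge n$. By the union bound, this event has probability at least $1-\Delta/b$.

Averaging over the random bits and using $\gamma_y\le R$, we get $n(1-\E\Delta/b)\le R(1+bW)$. With the stated value of $b$, this gives
\[
\E\Delta\ge\frac{b\,(n-R-RbW)}n=\frac{(n-R)^2}{4nRW}.
\]
It remains to divide by $\opt(y)\le(1+b\mathcal H)\,n(n+1)/2$.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Note that $L\ge16$ and $\kappa\ge1$. Direct integration gives
\begin{equation}\label{eq:f}
\Lambda\coloneqq\int f=\frac34+\frac{\ln L}2,\qquad\int f^2\le\frac56,\qquad\E_{\mathcal D}[uz]\le\frac5{12\kappa}.
\end{equation}
The depth of probe $w$ is at most
\begin{equation}\label{eq:depth}
L\sigma_w\le LH_w/\rho^2<H_w/L\le y_{i_w}.
\end{equation}
So a probe never brings a job to its predicted size. We may suppose that all random choices are drawn in advance. For each $j\ge i_w$, the values of $u$ that give $J=j$ form an interval of length $1/n_w$. Hence
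\begin{equation}\label{eq:density}
\Pr[J=j,\ z\in dz]\le\frac{f(z)}{\kappa n_w}\,dz .
\end{equation}

\medskip\noindent\textbf{Consistency.} If $x=y$, the jobs complete in order. Probe $w$ delays only the jobs $i_w,\dots,J-1$. There are at most $un_w$ of them, and each is delayed by at most $\sigma_wz$. By~\eqref{eq:f}, the expected cost in excess of $\opt(y)$ is at most
\[
\sum_w\frac{5q_wn_w\sigma_w}{12\kappa}=\frac{25}{72\kappa^3\rho^2}\sum_wq_w^3n_wH_w .
\]
The inequality $v(1-v)^3\le27/256$ with $v=\rho/(2n_w)$ gives $q_w^3\le27n_w/(128\rho)$. So the excess is at most
\[
\Bigl(\frac5{4\kappa}\Bigr)^3\frac3{40\rho^3}\sum_w\frac{n_w^2H_w}2 .
\]
The band $B_w$ has length at least $(1-1/L)H_w$. By~\eqref{eq:opt} and~\eqref{eq:bands},
\[
\opt(y)\ge\frac{1-1/L}{(1+\eta)^2}\sum_w\frac{n_w^2H_w}2 .
\]
This proves the bound on consistency.

\medskip\noindent\textbf{Robustness.} Fix $x$, and let $k$ be the first index with $x_k\ne y_k$, or $k=n$ if there is none. Before the switch, only jobs $i\le k$ run as heads, and only up to level $\min\{x_i,y_i\}$. Put
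\[
m(h)=|\{i\le k:\min\{x_i,y_i\}\ge h\}|,\qquad G(h)=|\{j>k:x_j\ge h\}|.
\]
Since $m+G\le M$, we have $\|m\|^2+\|G\|^2\le\|M\|^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:shift}
\int m(h)\,m(h/L)\,dh\le\sqrt L\,\|m\|^2 .
\end{equation}
We bound separately the cost incurred after the switch, during probes, and while heads run.

\smallskip\emph{After the switch.} By Lemma~\ref{lem:setf}, this cost is at most $\|M\|^2\le2\,\opt(x)$.

\smallskip\emph{Probes.} Probe $w$ can charge level $a$ only if $i_w\le k$ and $a\le L\sigma_w$. It then charges at most $n_w\one[x_J\ge a]$, whose mean is at most $\Lambda M(a)$ by~\eqref{eq:density}. For each such $w$ with $i_w<k$, \eqref{eq:depth} gives $x_{i_w}=y_{i_w}\ge a$. The indices $i_w$ are distinct, so there are at most $M(a)+1$ such probes in all. The expected cost of the probes is thus at most $\Lambda\int M(M+1)=2\Lambda\,\opt(x)$.

\smallskip\emph{Heads.} At most $m(h)$ heads pass level $h$, and each does so while at most $N(h)$ jobs are unfinished. Consider a level with $m(h)\ge1$. There are three cases.

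\smallskip\noindent\textbf{Case I:} $N(h)\le\rho$. Then $h$ lies in no band, and its charge is at most $\rho\,m(h)\le\frac\rho2\bigl(m(h)+m(h)^2\bigr)$.

\smallskip\noindent\textbf{Case II:} $N(h)>\rho$ and $h$ lies in no band. Then $h$ is not critical. Some $i\le k$ has $y_i\ge h$, so every job with $h/L\le y_j<h$ has $j<k$ and $x_j=y_j$. Hence $m(h/L)\ge N(h/L)-N(h)>\eta N(h)$, and the charge is at most $m(h)m(h/L)/\eta$. By~\eqref{eq:shift}, these levels contribute at most $L\|m\|^2$.

\smallskip\noindent\textbf{Case III:} $h\in B_w$. Every head that passes $h$ has index at least $i_w$. If probe $w$ is made and $x_J<\sigma_wz$, then by~\eqref{eq:depth} the switch occurs before any such head is run. So by~\eqref{eq:density}, the expected charge is at most
\[
m(h)\Bigl(n_w(1-q_w)+\frac{q_w}\kappa\int f(z)\,\bigl|\{j\ge i_w:x_j\ge\sigma_wz\}\bigr|\,dz\Bigr).
\]
The jobs $j$ with $i_w\le j<k$ have $x_j=y_j\ge H_w/L\ge h/L$. So there are at most $m(h/L)+1\le2m(h/L)$ jobs with $i_w\le j\le k$. The jobs $j>k$ contribute at most $G(\sigma_wz)$ to the count. Define
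\[
\psi_w(a)=\sqrt{\frac6{5\sigma_w}}\,f(a/\sigma_w).
\]
By the choice of $q_w$ and $\sigma_w$, the expected charge is at most
\begin{equation}\label{eq:band}
m(h)\Bigl(\frac\rho2+2\Lambda\,m(h/L)+\frac\rho{\sqrt{H_w}}\langle\psi_w,G\rangle\Bigr).
\end{equation}

The functions $\psi_w$ are nearly orthonormal. Indeed, $\|\psi_w\|\le1$ by~\eqref{eq:f}. By~\eqref{eq:bands} and $q_w\in(\frac12,1)$, we have $\sigma_{w+1}\le4\sigma_w/L$. Since $f\le1$, for $v>w$,
\[
\langle\psi_w,\psi_v\rangle\le\tfrac65\Lambda\sqrt{\sigma_v/\sigma_w}\le\tfrac65\Lambda\,(2/\sqrt L)^{v-w}.
\]
So the row sums of their Gram matrix, and hence its eigenvalues, are at most $1+\delta$, where $\delta=10\Lambda/\sqrt L$.

Let $B=\bigcup_wB_w$ and $\mu_w=\|m\one_{B_w}\|$. Then $\int_{B_w}m\le\sqrt{H_w}\,\mu_w$. The integral over $B$ of the last term in~\eqref{eq:band} is therefore at most
\[
\rho\Bigl\langle\sum_w\mu_w\psi_w,\,G\Bigr\rangle\le\rho(1+\delta)\,\|m\one_B\|\,\|G\|\le\frac{\rho(1+\delta)}2\bigl(\|m\one_B\|^2+\|G\|^2\bigr).
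\]

\smallskip The levels of Case I are disjoint from $B$. Adding the three cases and using~\eqref{eq:shift}, the expected cost of the heads is at most
\[
\frac\rho2\int m+\frac{\rho(1+\delta)}2\bigl(\|m\|^2+\|G\|^2\bigr)+\bigl(L+2\Lambda\sqrt L\bigr)\|m\|^2 .
\]
By~\eqref{eq:opt}, the robustness is at most
\[
\rho(1+\delta)+2L+4\Lambda\sqrt L+2\Lambda+2=\rho+O(\rho^{2/3}\log\rho).\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:rand}}

Take $n=\lceil2R\rceil$ in Theorem~\ref{thm:lower}. Then $W=\frac56R+O(\log R)$ and $b\mathcal H=O(R^{-1}\log R)$, so
\[
\eps^*(R)\ge\tfrac3{40}R^{-3}\bigl(1-O(R^{-1}\log R)\bigr).
\]
For the upper bound, apply Theorem~\ref{thm:upper} with $\rho=R-CR^{2/3}\log R$, where $C$ is a sufficiently large constant. Finally, $\eps^*$ is nonincreasing, positive by Theorem~\ref{thm:lower}, and at most $1$ on $[2,\infty)$ by Round-Robin. So the estimate $\Theta(R^{-3})$ holds on that whole range.\qed

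\section{Proofs for Section~\ref{sec:order}}\label{app:order}

Fix $x$. We ignore the finitely many levels $h$ for which $h$ or $\xi h$ is a job size. For $h<\max_jx_j$, let $i(h)$ be the first index with $x_i>h$, and write
\[
N=n-i(h)+1,\qquad s=s(N),\qquad m=M(h).
\]
We use the following property of the ranking.

\begin{quote}
$(*)$ For $i\ge i(h)$, at most $s$ jobs $j>i$ belong to $P_{i(h)}\cup\dots\cup P_i$.
\end{quote}

Indeed, the function $s(\cdot)$ is nondecreasing, so each such job is among the $s$ highest-ranked jobs in $\{i+1,\dots,n\}$.

\subsection{Proofs of Useful Lemmas}

\begin{lemma}\label{lem:opcons}
If the order is correct, OP has cost at most $\opt(x)+\xi\int\sum_{r=0}^{N-1}\min\{s,r\}\,dh$.
\end{lemma}

\begin{proof}
There is no contradiction, and stage $i$ ends at time $\sum_{l\le i}x_l+\sum_{j>i}e_j$. A probe passes level $\xi h$ only in a stage whose head has size greater than $h$, that is, in stage $i(h)$ or later. So by $(*)$, at the end of stage $i$, the number of jobs $j>i$ with $e_j>\xi h$ is $0$ if $i<i(h)$ and at most $\min\{s,n-i\}$ otherwise. Sum over $i$ and integrate over the level $\xi h$.
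\end{proof}

\begin{lemma}\label{lem:event}
Let $E_h$ be the event that every $j\in P_{i(h)}$ has $x_j>\xi h$. Before the switch, no job passes level $h$ in a stage earlier than $i(h)$, and no job passes it at all unless $E_h$ occurs.
\end{lemma}

\begin{proof}
A probe runs only while its elapsed time is at most that of the head. So all elapsed times are below $h$ when stage $i(h)$ begins. Moreover, no job passes $h$ until the head $i(h)$ has reached $h$. Suppose some $j\in P_{i(h)}$ has $x_j<\xi h$. Its key is always below $h$, so it completes before the head reaches $h$. A contradiction then occurs no later than the moment at which the head reaches $h$.
\end{proof}

\begin{lemma}\label{lem:ineq}
Let $N\ge2$, $s=\min\{\lceil N/4\rceil,\lceil6\ln N\rceil\}$, $s+1\le m\le N$, and $p=(m-1)/(N-1)$. Then
\[
p^s\max\Bigl\{(s+1)(N-m),\ m(N-m)-\tfrac12(m-s-1)(m-s)\Bigr\}\le m .
\]
\end{lemma}

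\begin{proof}
Put $\nu=N-1$, so that $N-m=\nu(1-p)$ and $m=p\nu+1$.

Consider the first term. If $s\ge2$, then $p^s(s+1)(N-m)/m\le(s+1)p^{s-1}(1-p)\le(s+1)/(2s)\le1$. If $s=1$, then $N\le4$ and $2p(N-m)\le\nu/2\le m$.

For the second term, use $(m-s-1)(m-s)\ge m(m-2s-1)$. It then suffices to show that $\Psi(s,\nu)\le1$, where
\[
\Psi(s,\nu)\coloneqq\max_{p\ge0}\,p^s\Bigl(\nu+s-\frac{3\nu p}2\Bigr)=\Bigl(1+\frac\nu s\Bigr)\Bigl(\frac s{s+1}\Bigr)^{s+1}\Bigl(\frac23\Bigl(1+\frac s\nu\Bigr)\Bigr)^s .
\]
If $s=\lceil6\ln N\rceil<\lceil N/4\rceil$, then $\nu\ge4s$, and $\Psi\le N(5/6)^s\le1$ because $6\ln(6/5)>1$.

Otherwise $s=\lceil N/4\rceil$, so $\max\{1,4s-4\}\le\nu\le4s-1$. The function $\Psi(s,\cdot)$ is convex, being a maximum of affine functions, so it is enough to check endpoints. For $s\le3$ they are
\[
\begin{gathered}
\Psi(1,1)=\tfrac23,\quad\Psi(1,3)=\Psi(2,4)=\tfrac89,\quad\Psi(2,7)=\tfrac{48}{49},\\
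\Psi(3,8)=\tfrac{11}4\bigl(\tfrac{11}{16}\bigr)^3<1,\quad\Psi(3,11)=\tfrac72\bigl(\tfrac7{11}\bigr)^3<1 .
\end{gathered}
\]
For $s\ge4$ we have $\nu\in[3s,4s]$, with $\Psi(s,3s)\le\frac4e(\frac89)^s<1$ and $\Psi(s,4s)\le\frac5e(\frac56)^s<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}

\textbf{Part (a), consistency.} If the order is correct, then $N=M(h)$. We have
\[
\sum_{r=0}^{N-1}\min\{s,r\}=\frac{N(N-1)}2-\frac{(N-s)(N-s-1)}2\le\frac{N(N+1)}4 .
\]
The inequality is clear for $N\le3$. For $N\ge4$ it follows from $s\le(N+3)/4$ and $(3N-3)(3N-7)/16\ge N(N-3)/2$. The sum is also at most $\lceil6\ln n\rceil N$. Now apply Lemma~\ref{lem:opcons}, \eqref{eq:opt}, and $\int M=\sum_jx_j$.

\medskip\noindent\textbf{Part (a), robustness.} By~\eqref{eq:opt}, it suffices to show that each level $h$ has expected charge at most $m^2+m$. This is trivial if $N=1$, so let $N\ge2$. If $E_h$ fails, the charge is at most $m^2$ by Lemmas~\ref{lem:setf} and~\ref{lem:event}. The set $P_{i(h)}$ is a uniformly random $s$-subset of $N-1$ jobs, of which $m-1$ are larger than $h$. So $E_h$ requires $m\ge s+1$, and $\Pr[E_h]\le p^s$ with $p=(m-1)/(N-1)$.

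Suppose $E_h$ occurs. List the $m$ jobs that pass $h$ in the order in which they do so, and let $c$ of them pass before the switch. By $(*)$, at most $r+1+s$ jobs pass $h$ by the end of stage $i(h)+r$. So when the $\ell$-th job passes, for $\ell\le c$, at least $(\ell-s-1)_+$ of the heads $i(h),i(h)+1,\dots$ have completed. These heads are all larger than $h$, since no contradiction has occurred.

Put $t=(c-s-1)_+$. The $\ell$-th passage is charged at most $N-(\ell-s-1)_+$ if $\ell\le c$. If $\ell>c$, it is charged at most $m-t$, by Lemma~\ref{lem:setf}. The total is at most
\[
m^2+c(N-m)-\tfrac12t(t+1)-t(m-c).
\]
If $c\le s+1$, this is at most $m^2+(s+1)(N-m)$. Otherwise $c=t+s+1$, and the expression is convex in $t$ on $[0,m-s-1]$. Its values at the endpoints are $m^2$ plus the two terms of the maximum in Lemma~\ref{lem:ineq}. By that lemma, the expected charge is at most $m^2+m$.

\medskip\noindent\textbf{Part (b).} If the order is correct, Lemma~\ref{lem:opcons} bounds the excess cost by
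\[
\rho^{-2}\int M\,\one[M>\rho]\le\rho^{-3}\|M\|^2\le2\rho^{-3}\opt(x).
\]

For arbitrary $x$, Lemma~\ref{lem:event} shows that level $h$ is charged at most $N\,M(h)\one[E_h]$ before the switch. If $N\le\rho$, this is at most $\rho M(h)$. If $N>\rho$, there is a single probe. Let $m'\le\min\{N,M(\xi h)\}$ be the number of jobs $j\ge i(h)$ with $x_j>\xi h$. Then $\Pr[E_h]=(m'-1)/(N-1)\le M(\xi h)/N$. By Cauchy--Schwarz, $\int M(h)M(\xi h)\,dh\le\rho\|M\|^2$. Adding the cost after the switch,
\[
\alg\le\rho\int M+(1+\rho)\|M\|^2\le(2+2\rho)\,\opt(x).\tag*{\qed}
\]

\end{document}
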